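# Scalar Wave Equations of Arbitrary Accuracy for Sound in Vortical Flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct, for every $N$, a local equation for one scalar field that describes sound of frequency $\Omega$ on a general barotropic flow with an error of order $\Omega^{-N}$. The error bound is explicit, and involves neither the Mach number nor the size of the eddies. When the flow is analytic along particle paths, a suitable choice of $N$ makes the error exponentially small. The lowest member of the family is the Pierce equation, and we prove that high frequency alone does not make it accurate. We also obtain an exact scalar equation of order at most ten. The results are illustrated by Bragg reflection in a shear flow and by waves in a rotating fluid.

## I. Introduction

One scalar field suffices to describe sound in a barotropic fluid as long as the background flow is irrotational. The velocity potential then obeys the wave equation of the *acoustic metric* [1,2]. Pierce [3] argued that the same equation holds approximately in a slowly varying flow with vorticity, and his operator is now widely used in aeroacoustics [4,5].

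Perez Bergliaffa, Hibberd, Stone and Visser [6] identified what this approximation omits. They wrote the velocity perturbation as $\nabla\psi+\xi$ and obtained an exact system for the scalar $\psi$ and the vector $\xi$. A closely related system is due to Goldstein [7], and has since been solved by iteration [8] and analysed in the time-harmonic regime [9]. An order-of-magnitude argument in [6] shows that $\xi$ is smaller than $\nabla\psi$ by the ratio of the vorticity to the sound frequency. The authors concluded that the acoustic metric equation is accurate whenever this ratio is small, however short the length scale of the flow.

Other scalar equations do retain the vorticity, but they restrict the background. Those of Godin, Ostashev and Coulouvrat [10–12] are expansions in the Mach number. Thomas [13] derived, by formal asymptotics, an amplitude equation that allows the eddies of an incompressible flow to be as small as the wavelength. Exact scalar equations of third order are known for parallel flow [14], and one of sixth order for swirling flow [15]. For general flows there are exact formulations that keep the displacement vector as an unknown [16]. We know of no scalar equation for a general vortical flow that has been proved accurate at high frequency uniformly in the size of the eddies.

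Here we supply a sequence of such equations. The $N$-th has order $N+2$, and its coefficients follow from the velocity gradient by a one-line recursion. Our main result, (4.2) and (4.3), bounds its error by a multiple of $(\Gamma/\Omega)^N$. The rate $\Gamma$ measures only the velocity gradient and the changes experienced by a fluid particle.

The case $N=0$ is the acoustic metric equation, and for it the criterion of [6] is insufficient. We exhibit flows in which the ratio of vorticity to frequency tends to zero while the relative error at a fixed time exceeds one. We also prove a corrected criterion.

The plan is as follows. Section II sets up the linearized equations. Section III derives the scalar equations, and section IV proves the error estimate. Section V treats the acoustic metric, and section VI shows that $\xi$ can be eliminated exactly. Section VII works out two examples.

## II. Linearized Euler Equation

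Let $\rho$, $\mathbf v$ and $c$ be the density, velocity and sound speed of a smooth barotropic flow, defined for $0\le t\le T$ in all of space or in a periodic box. We take $\rho$ and $c$ to be positive, and $c$ and $\nabla\mathbf v$ to be bounded. The flow need not be steady or subsonic. It obeys mass conservation and

$$
D\mathbf v=-\nabla(\mu+\Phi),\qquad D=\partial_t+\mathbf v\cdot\nabla ,
$$

where $\mu$ is the specific enthalpy and $\Phi$ is an external potential, which may be zero. We write

$$
A_{ij}=\partial_jv_i,\qquad B=A^T,\qquad W=A-B,\qquad \kappa=c^{-2},\qquad
\operatorname{Div}\mathbf a=\rho^{-1}\nabla\cdot(\rho\,\mathbf a).
$$

Thus $W\mathbf a=\omega\times\mathbf a$, where $\omega=\nabla\times\mathbf v$. The gradient of Euler's equation shows that $DA+A^2$ is symmetric, and so

$$
DW+AW+WB=0. \tag{2.1}
$$

We generate the sound with a smooth volume source $s$ that has compact spatial support and vanishes for $t\le0$. The enthalpy perturbation $h=c^2\rho_1/\rho$ and the velocity perturbation $\mathbf u$ satisfy

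$$
(D+A)\mathbf u+\nabla h=0,\qquad D(\kappa h)+\operatorname{Div}\mathbf u=s. \tag{2.2}
$$

All perturbations vanish for $t\le 0$. On such fields $D$ has an inverse $D^{-1}$, which is integration along particle paths from $t=0$. The operators

$$
L=D+B,\qquad M=D-A
$$

are invertible in the same way. They obey

$$
L\nabla=\nabla D,\qquad D\operatorname{Div}=\operatorname{Div}M. \tag{2.3}
$$

The first identity is the chain rule. The second is its adjoint in the measure $\rho\,d^3x\,dt$, for which $D$ is antisymmetric.

Now set $\psi=-D^{-1}h$ and $\xi=\mathbf u-\nabla\psi$. Since $D+A=L+W$, equations (2.2) become

$$
\Box\psi=\operatorname{Div}\xi-s,\qquad (D+A)\xi=-W\nabla\psi, \tag{2.4}
$$

where $\Box\psi=D(\kappa D\psi)-\operatorname{Div}\nabla\psi$. This is the system of [6], with a source added. Dropping $\xi$ gives the Pierce equation. By (2.1) we have $(D+A)W=W(D-B)$, so $\xi=-W(D-B)^{-1}\nabla\psi$. In particular $\xi\cdot\omega=0$.

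We measure fields by $\|f\|^2=\int\rho|f|^2d^3x$, and a disturbance $U=(h,\mathbf u)$ by the energy norm

$$
\|U\|^2=\|h/c\|^2+\|\mathbf u\|^2 .
$$

Matrices carry the operator norm. Suppose that $U$ solves (2.2) with general right-hand sides $\mathbf f$ and $\sigma$ in place of $0$ and $s$. Disturbances travel at finite speed, so we may integrate by parts to find

$$
\frac12\frac d{dt}\|U\|^2=\int\rho\left(h\sigma+\mathbf u\cdot\mathbf f-\mathbf u\cdot A\mathbf u-\tfrac12h^2D\kappa\right)d^3x .
$$

If $|A|\le\Gamma$ and $|D\kappa|\le\Gamma\kappa$, it follows that

$$
\frac d{dt}\|U\|\le\Gamma\|U\|+\|\mathbf f\|+\|c\sigma\|. \tag{2.5}
$$

## III. Wave Equations

We would like to solve $(D+A)\mathbf u=-\nabla h$ for $\mathbf u$ without integrating along particle paths. To this end we write $h=-D^{N+1}\chi$. By (2.3) the right-hand side is then $L^{N+1}\nabla\chi$, and we can divide $L^{N+1}$ by $D+A$, keeping a remainder.

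Define matrices

$$
E_0=\mathbf 1,\qquad E_{j+1}=E_jB-AE_j-DE_j. \tag{3.1}
$$

For any vector field $\mathbf a$ we have $(D+A)(E_j\mathbf a)=E_jL\mathbf a-E_{j+1}\mathbf a$. The following sum therefore telescopes:

$$
(D+A)\sum_{j=0}^NE_jL^{N-j}\mathbf a=L^{N+1}\mathbf a-E_{N+1}\mathbf a. \tag{3.2}
$$

We accordingly introduce the fields $U_N=(h_N,\mathbf u_N)$, where

$$
h_N=-D^{N+1}\chi,\qquad \mathbf u_N=\sum_{j=0}^NE_j\nabla D^{N-j}\chi, \tag{3.3}
$$

and require them to satisfy the continuity equation. This gives the $N$-th wave equation,

$$
\boxed{\;D\left(\frac1{c^2}D^{N+1}\chi\right)-\frac1\rho\nabla\cdot\left(\rho\sum_{j=0}^NE_j\nabla D^{N-j}\chi\right)=-s.\;} \tag{3.4}
$$

By (3.2), its solutions obey the momentum equation up to a single term:

$$
(D+A)\mathbf u_N+\nabla h_N=-E_{N+1}\nabla\chi. \tag{3.5}
$$

Every $E_j$ with $j\ge1$ contains a factor of the vorticity. Indeed $E_1=-W$, and (2.1) shows by induction that

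$$
E_j=-WX_j,\qquad X_1=\mathbf 1,\qquad X_{j+1}=BX_j+X_jB-DX_j. \tag{3.6}
$$

In an irrotational flow, then, (3.4) is Unruh's equation for $D^N\chi$ and is exact. In a general flow $N=0$ is the Pierce equation, and $N=1$ reads

$$
\Box(D\chi)+\frac1\rho\left[\nabla\times(\rho\,\omega)\right]\cdot\nabla\chi=-s. \tag{3.7}
$$

This third-order equation is a relative of those in [10,11,14].

Equation (3.4) has exactly one solution that vanishes for $t\le0$. To see this, take as unknowns $h_N$, $\mathbf u_N$ and vectors $\mathbf g_0,\dots,\mathbf g_{N-1}$, and put $\mathbf g_N=\mathbf u_N-\sum_{j=1}^NE_j\mathbf g_{N-j}$. Impose

$$
(D+A)\mathbf u_N+\nabla h_N=-E_{N+1}\mathbf g_0,\qquad
D(\kappa h_N)+\operatorname{Div}\mathbf u_N=s,\qquad
L\mathbf g_j=\mathbf g_{j+1}\quad(j<N).
$$

This is a linear symmetric hyperbolic system with smooth coefficients. It therefore has a unique smooth solution with zero initial data, and that solution propagates at finite speed [17].

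Identity (3.2) gives $L^{N+1}\mathbf g_0=-\nabla h_N$. Hence $\mathbf g_0=\nabla\chi$ with $\chi=-D^{-N-1}h_N$, and this $\chi$ solves (3.4). Conversely, any solution of (3.4) solves the system, with $\mathbf g_j=\nabla D^j\chi$.

## IV. Error Estimate

Fix $N\ge0$, and let $\Gamma>0$ be any rate such that, throughout the flow,

$$
|D^jA|\le j!\,\Gamma^{j+1}\quad(0\le j\le N),\qquad
|D^j\kappa|\le j!\,\Gamma^j\kappa\quad(1\le j\le\max(N,1)). \tag{4.1}
$$

These conditions concern only what a single particle experiences as it moves. They do not compare the vorticity at neighbouring particles. Put $\omega_*=\sup|\omega|$, which is at most $2\Gamma$, and $\lambda=(20N+21)\Gamma$.

Let $U$ be the exact solution of (2.2), with potential $\psi$, and let $U_N$ be given by (3.3) and (3.4). We will prove that, for $0\le t\le T$,

$$
\|U-U_N\|(t)\le2\,(N+1)!\;\omega_*\Gamma^{N}\int_0^te^{\lambda(t-t')}\,\|\nabla D^{-N}\psi\|\,dt', \tag{4.2}
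$$

and

$$
\|U-U_N\|(t)\le\tfrac14\,N!\;\omega_*\Gamma^{N-1}\int_0^te^{\lambda(t-t')}\,\|c\,D^{-N}s\|\,dt'. \tag{4.3}
$$

Each $D^{-1}$ supplies a factor $1/\Omega$ when it acts on something that oscillates at frequency $\Omega$ along particle paths. Thus (4.2) says that (3.4) is accurate if the true wave has high frequency. Inequality (4.3) says that it is enough for the source to have high frequency.

### A. Preliminary Bounds

For a matrix field $K$ define

$$
K^{[0]}=K,\qquad K^{[i+1]}=DK^{[i]}+BK^{[i]}+K^{[i]}A .
$$

Then $KM=LK-K^{[1]}$ as operators, and by induction

$$
KM^m=\sum_{i=0}^m(-1)^i\binom mi L^{m-i}K^{[i]}. \tag{4.4}
$$

We bound these matrices by the method of majorants. Choose a point on a particle path, and let $\tau$ be the time measured from it. By (4.1), the Taylor coefficients of $A$ and $B$ up to order $N$ are dominated in norm by those of $\Gamma/(1-\Gamma\tau)$.

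If $K$ is dominated by $(1-\Gamma\tau)^{-p}$, the Leibniz rule shows that one step of the above recursion, or of (3.6), produces a matrix dominated by $(p+2)\Gamma(1-\Gamma\tau)^{-p-1}$. Starting from $p=0$ and from $p=1$, we find

$$
|\mathbf 1^{[i]}|\le(i+1)!\,\Gamma^i\quad(i\le N+1),\qquad
|A^{[i]}|\le\tfrac12(i+2)!\,\Gamma^{i+1}\quad(i\le N), \tag{4.5}
$$

and

$$
|E_{N+1}|\le\varepsilon\equiv(N+1)!\,\omega_*\Gamma^N. \tag{4.6}
$$

No derivative of $A$ beyond the $N$-th is used.

Next fix $t$, and introduce

$$
[f]=\int_0^te^{-\lambda t'}\|f\|\,dt',\qquad \nu=\lambda-\Gamma=20(N+1)\Gamma .
$$

Integrating (2.5) gives

$$
e^{-\lambda t}\|U(t)\|+\nu[U]\le[\mathbf f]+[c\sigma]. \tag{4.7}
$$

The same argument applies to the transport equations $L\mathbf a=\mathbf f$ and $Da=\sigma$, because $|B|\le\Gamma$ and $|Dc|\le\Gamma c/2$. It yields

$$
[L^{-1}\mathbf f]\le\nu^{-1}[\mathbf f],\qquad [cD^{-1}\sigma]\le\nu^{-1}[c\sigma]. \tag{4.8}
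$$

### B. Comparison with the Exact Solution

Write $\Delta=U_N-U$ and

$$
\mathbf g=\nabla\chi=-L^{-N-1}\nabla h_N,\qquad
\mathbf g_{\rm ex}=\nabla D^{-N}\psi=-L^{-N-1}\nabla h .
$$

By (3.5), $\Delta$ solves the linearized Euler equations with $\mathbf f=-E_{N+1}\mathbf g$ and $\sigma=0$. Therefore

$$
e^{-\lambda t}\|\Delta(t)\|+\nu[\Delta]\le\varepsilon[\mathbf g]. \tag{4.9}
$$

The momentum equation for $\Delta$ also gives

$$
\mathbf g-\mathbf g_{\rm ex}=L^{-N-1}\left\{(L+W)(\mathbf u_N-\mathbf u)+E_{N+1}\mathbf g\right\}.
$$

We apply (4.8), and then (4.9), to obtain

$$
[\mathbf g-\mathbf g_{\rm ex}]\le\nu^{-N}\left(1+\frac{\omega_*}\nu\right)[\Delta]+\frac{\varepsilon}{\nu^{N+1}}[\mathbf g]
\le\left(2+\frac{\omega_*}\nu\right)\frac{\varepsilon}{\nu^{N+1}}[\mathbf g].
$$

Both $\omega_*/\nu$ and $\varepsilon/\nu^{N+1}$ are at most $1/10$. Hence $[\mathbf g]\le2[\mathbf g_{\rm ex}]$, and (4.9) gives (4.2).

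### C. Persistence of High Frequency

To reach (4.3) we must show that the flow cannot turn a rapidly oscillating source into a slowly varying response. We do so by integrating (2.2) $N$ times. Different integration operators commute with the gradient and with the divergence, and the task is to control their mismatch.

Set

$$
\eta=D^{-N}h,\qquad \mathbf w=M^{-N}\mathbf u,\qquad Y=(\eta,\mathbf w).
$$

Apply $L^{-N}$ to the momentum equation. Since $D+A=M+2A$, equations (2.3) and (4.4) give

$$
(L+R)\mathbf w+\nabla\eta=0, \tag{4.10}
$$

where

$$
R=\sum_{i=1}^{N+1}(-1)^i\binom{N+1}iL^{1-i}\,\mathbf 1^{[i]}+2\sum_{i=0}^N(-1)^i\binom NiL^{-i}A^{[i]} .
$$

No positive power of $L$ appears in $R$, and neither does any spatial derivative of $\mathbf w$. Put $\theta=(N+1)\Gamma/\nu=1/20$. Using (4.5), (4.8) and $\binom mi\le m^i/i!$, we find

$$
[R\mathbf w]\le\left\{(N+1)\Gamma\sum_{i\ge1}(i+1)\theta^{i-1}+\Gamma\sum_{i\ge0}(i+1)(i+2)\theta^i\right\}[\mathbf w]
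\le5(N+1)\Gamma\,[\mathbf w]. \tag{4.11}
$$

Now apply $D^{-N}$ to the continuity equation. By (2.3) and the scalar version of (4.4),

$$
D(\kappa\eta)+\operatorname{Div}\mathbf w=D^{-N}s-r,\qquad
r=\sum_{i=1}^N(-1)^i\binom NiD^{1-i}\left\{(D^i\kappa)\eta\right\}.
$$

From (4.1) and (4.8),

$$
[cr]\le\frac{N\Gamma}{1-\theta}\,[\eta/c]\le2(N+1)\Gamma\,[Y].
$$

Thus $Y$ solves the linearized Euler equations with $\mathbf f=(W-R)\mathbf w$ and $\sigma=D^{-N}s-r$. The energy inequality (4.7) gives

$$
\nu[Y]\le[cD^{-N}s]+9(N+1)\Gamma\,[Y],
$$

and so $[Y]\le2\nu^{-1}[cD^{-N}s]$.

Finally, (4.10) shows that $\mathbf g_{\rm ex}=-L^{-1}\nabla\eta=\mathbf w+L^{-1}R\mathbf w$. Consequently

$$
[\mathbf g_{\rm ex}]\le\tfrac54[\mathbf w]\le\frac5{2\nu}[cD^{-N}s].
$$

Inserting this into (4.2) proves (4.3).

### D. Exponential Accuracy

Suppose that the source has strength $S$ and frequency at least $\Omega$, in the sense that

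$$
\int_0^T\|cD^{-N}s\|\,dt\le S\,\Omega^{-N}. \tag{4.12}
$$

For fixed $N$ this holds, with $S$ independent of $\Omega$, when $s=b\,e^{-i\Omega\varphi}$ with $b$ and $\varphi$ smooth, $\varphi$ real, and $|D\varphi|\ge1$. The proof is repeated integration by parts along the paths. Then (4.3) becomes

$$
\|U-U_N\|\le S\,\frac{\omega_*}{4\Gamma}\,N!\,e^{21(N+1)\Gamma T}\left(\frac\Gamma\Omega\right)^N. \tag{4.13}
$$

One value of $\Gamma$ may serve for all $N$. Cauchy's estimates show that this is so for every real-analytic periodic flow. For a steady parallel flow we have $DA=0$ and $D\kappa=0$, so $\Gamma=\sup|A|$ will do. In a steady swirling column the matrix $A$ seen by a particle rotates uniformly, at a rate no larger than $|A|$, and $\Gamma=2\sup|A|$ will do. In the last two cases the vorticity may vary arbitrarily fast across the streamlines.

For such flows we may truncate optimally, as is done in adiabatic theory [18]. Let $\beta=e^{-1-21\Gamma T}$, and let $N$ be the integer part of $\beta\Omega/\Gamma$. If (4.12) holds for this $N$, then $N!\le N^N$ turns (4.13) into

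$$
\|U-U_N\|\le\frac S{2\beta}\,e^{-\beta\Omega/\Gamma}. \tag{4.14}
$$

Condition (4.12) can be met at this order. For example, take

$$
s=D^N\left\{b\,\sin^{2N}(\pi t/T)\,e^{-i(\Omega+2\pi N/T)t}\right\},\qquad Db=0 .
$$

On each path this is a sum of harmonics that are orthogonal on $[0,T]$ and have frequency at least $\Omega$. Parseval's identity gives (4.12) with $S=e^{\Gamma T}\left(T\int_0^T\|cs\|^2dt\right)^{1/2}$. This source has only finitely many derivatives at $t=0$, but the estimates extend to it by approximation.

## V. Acoustic Metric

For $N=0$ the bound (4.13) does not improve as $\Omega$ grows. We will see in section VII that no bound depending only on $\Gamma$ can. There is an improvement if we allow the constant to depend on

$$
G=\sup\frac c\rho\,|\nabla\times(\rho\,\omega)| .
$$

Assume (4.1) with $N=0$. We claim that the solution $U_0$ of the acoustic metric equation obeys

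$$
\|U-U_0\|(t)\le2\left\{\omega_*+(2\omega_*\Gamma+G)\,t\right\}m(t),\qquad
m(t)=\int_0^te^{4\Gamma(t-t')}\|cD^{-1}s\|\,dt'. \tag{5.1}
$$

To prove this, let $\psi_0$ solve $\Box\psi_0=-s$, and put $\mathbf g=\nabla D^{-1}\psi_0$. Consider the corrected fields $\tilde U=(-D\psi_0,\ \nabla\psi_0-W\mathbf g)$. By (3.2) with $N=1$, they solve the linearized Euler equations with

$$
\mathbf f=2WB\mathbf g,\qquad \sigma=s-\rho^{-1}[\nabla\times(\rho\,\omega)]\cdot\mathbf g .
$$

Applying (2.5) to $\tilde U-U$, we obtain

$$
\|U-U_0\|(t)\le\omega_*\|\mathbf g(t)\|+(2\omega_*\Gamma+G)\int_0^te^{\Gamma(t-t')}\|\mathbf g\|\,dt'. \tag{5.2}
$$

It remains to bound $\mathbf g$. The pair $\eta=-\psi_0$, $\mathbf w=M^{-1}\nabla\psi_0$ satisfies

$$
(D+A)\mathbf w+\nabla\eta=2A\mathbf w,\qquad
D(\kappa\eta)+\operatorname{Div}\mathbf w=D^{-1}s+(D\kappa)\eta .
$$

Hence (2.5) gives $\|\mathbf w\|\le m$. Now $\mathbf g=L^{-1}M\mathbf w=\mathbf w-L^{-1}(A+B)\mathbf w$, and $m(t')\le e^{-4\Gamma(t-t')}m(t)$ for $t'\le t$. It follows that $\|\mathbf g\|\le\frac53m$. Inserting this into (5.2) establishes (5.1).

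Since $m$ is of order $1/\Omega$, the acoustic metric is reliable over times $t\lesssim1/\Gamma$ provided that

$$
\omega_*\ll\Omega\qquad\text{and}\qquad Gt\ll\Omega. \tag{5.3}
$$

The first condition is that of [6]. The second involves the size $\ell$ of the eddies, because $G\sim c\,\omega_*/\ell$. It fails after a time $1/\omega_*$ when $\ell$ is comparable to the wavelength.

## VI. Exact Equation

At the cost of more complicated coefficients, we can remove $\xi$ from (2.4) with no error at all. General elimination theory leads one to expect some scalar equation. The argument below gives its form and bounds its order.

Define

$$
K_0=\mathbf 1,\qquad K_{j+1}=DK_j-AK_j-K_jA .
$$

From (2.3) and the second of equations (2.4),

$$
D\operatorname{Div}(K_j\xi)=\operatorname{Div}(K_{j+1}\xi)-\operatorname{Div}(K_jW\nabla\psi).
$$

Repeated differentiation of the first of equations (2.4) therefore gives

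$$
\operatorname{Div}(K_j\xi)=D^j(\Box\psi+s)+\sum_{i=0}^{j-1}D^{j-1-i}\operatorname{Div}(K_iW\nabla\psi). \tag{6.1}
$$

Where $\omega\ne0$, the constraint $\xi\cdot\omega=0$ leaves $\xi$ with two components. The left-hand side of (6.1) is a linear function $\ell_j$ of these components and their six first spatial derivatives. It thus lies, at each point, in a space of dimension eight.

Let $n\le8$ be the least index for which $\ell_0,\dots,\ell_n$ are linearly dependent. Independence is an open condition, so $n$ is locally constant on an open dense subset of $\{\omega\neq0\}$. On that subset there are unique smooth functions $q_j$, with $q_n=1$, such that $\sum_{j\le n}q_j\ell_j=0$. They are found by linear algebra from derivatives of the background at the point in question.

The same combination of the equations (6.1) is

$$
\sum_{j=0}^nq_j\left\{D^j(\Box\psi+s)+\sum_{i=0}^{j-1}D^{j-1-i}\operatorname{Div}(K_iW\nabla\psi)\right\}=0. \tag{6.2}
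$$

In the interior of $\{\omega=0\}$ we have simply $\Box\psi=-s$. On an open dense subset of space-time, therefore, the exact potential obeys a local scalar equation of order at most ten, with principal part $D^n\Box$.

No information has been lost. Suppose that (6.2) holds, with smooth $q_j$, on a bundle of particle paths issuing from $t=0$. Define $\xi$ by its transport equation, and put $Z=\Box\psi+s-\operatorname{Div}\xi$. Then $\sum_jq_jD^jZ=0$. This is an ordinary differential equation on each path with zero initial data, so $Z=0$ and we recover (2.4).

## VII. Illustration

### A. Bragg Reflection

Take $\rho=c=1$ in a periodic box of side $2\pi$, and consider the steady shear flow

$$
\mathbf v=\frac{\omega_*}{2k}\sin(2ky)\,\hat{\mathbf x},
$$

where $k$ is a large integer and $\omega_*$ is fixed. Condition (4.1) holds for every $N$ and $k$ with $\Gamma=\omega_*$. We launch a wave at $45^\circ$ to the flow with the source

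$$
s=\sqrt2\,F(t)\,e^{ik(x+y)-i\Omega t},\qquad \Omega=\sqrt2\,k .
$$

Here $F\ge0$ is a fixed smooth pulse of unit integral, supported in $(0,2t_0)$ and symmetric about $t_0\le1/\omega_*$. Both $\omega_*/\Omega$ and the Mach number tend to zero as $k\to\infty$.

In terms of $h=-D\psi$ and $\mathbf u=\nabla\psi$, the Pierce equation is (2.2) with $A$ replaced by $B$. We can therefore treat the two problems together. Write

$$
(h,u_x,u_y)=e^{ikx-i\Omega t}f(t,\zeta),\qquad \zeta=ky,
$$

with $f$ of period $2\pi$ in $\zeta$, and use the mean over $\zeta$ as inner product. Then

$$
\dot f+k(H-i\sqrt2)f+Cf=F\,J,\qquad J=(\sqrt2\,e^{i\zeta},0,0), \tag{7.1}
$$

where

$$
H(h,u_x,u_y)=(iu_x+\partial_\zeta u_y,\ ih,\ \partial_\zeta h),\qquad
C=\frac{i\omega_*}2\sin2\zeta+\omega_*\cos2\zeta\;\Pi .
$$

The matrix $\Pi$ sends $(h,u_x,u_y)$ to $(0,u_y,0)$ for the Euler equations, and to $(0,0,u_x)$ for the Pierce equation.

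The operator $H$ is skew-adjoint, with eigenvalues $0$ and $\pm i\sqrt{1+p^2}$ for integer $p$. The eigenvalue $i\sqrt2$ is isolated, and its eigenspace has the orthonormal basis

$$
e_\pm=e^{\pm i\zeta}\left(\tfrac1{\sqrt2},\ \tfrac12,\ \pm\tfrac12\right).
$$

These are the incident wave and a wave travelling at right angles to it. Let $P$ project onto their span, and let $\alpha=\alpha_+e_++\alpha_-e_-$ solve

$$
\dot\alpha+PC\alpha=F\,PJ,\qquad\alpha(0)=0. \tag{7.2}
$$

Then $f=\alpha+O(1/k)$ on any fixed time interval. Indeed, put

$$
f_1=k^{-1}(H-i\sqrt2)^{-1}(1-P)(FJ-C\alpha).
$$

The function $\alpha+f_1$ satisfies (7.1) up to the residual $\dot f_1+Cf_1=O(1/k)$. Since $H$ is skew-adjoint and $C$ is bounded independently of $k$, Gronwall's inequality proves the claim.

We have $PJ=e_+$, and the diagonal elements $\langle e_\pm,Ce_\pm\rangle$ vanish. The off-diagonal elements are

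$$
\langle e_-,Ce_+\rangle=-\langle e_+,Ce_-\rangle=
\begin{cases}
-\dfrac{\omega_*}8+\dfrac{\omega_*}8=0&\text{(Euler)},\\[2mm]
-\dfrac{\omega_*}8-\dfrac{\omega_*}8=-\dfrac{\omega_*}4&\text{(Pierce)}.
\end{cases}
$$

In each line the first term comes from advection and the second from $\Pi$. Once the pulse is over, the solution of (7.2) is

$$
(\alpha_+,\alpha_-)=
\begin{cases}
(1,\ 0)&\text{(Euler)},\\[1mm]
\gamma\left(\cos\frac{\omega_*(t-t_0)}4,\ \sin\frac{\omega_*(t-t_0)}4\right)&\text{(Pierce)},
\end{cases}
$$

where $\gamma=\int F\cos\frac{\omega_*(t-t_0)}4\,dt\ge\cos\frac14$.

The true wave goes straight on. According to the acoustic metric, it has been turned entirely through a right angle by the time $t=t_0+2\pi/\omega_*$. At that time

$$
\lim_{k\to\infty}\frac{\|U-U_0\|}{\|U\|}=\sqrt{1+\gamma^2}>1 . \tag{7.3}
$$

The cancellation in the Euler case is the classical absence of right-angle scattering by vorticity [19]. The field $\xi$ is as small as [6] predicts, but its divergence resonates with the wave. Here $G=\sqrt2\,\omega_*\Omega$, so the term $Gt$ in (5.1) has the correct order of magnitude.

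The higher equations have no such difficulty. A particle sees the source oscillate at a frequency within $\omega_*/2$ of $\Omega$, so (4.3) shows that (3.7) has error $O(1/k)$. Moreover $X_3=4B^2=0$, and the equation with $N=2$ is exact for this flow.

### B. Uniform Rotation

Let the fluid rotate rigidly with vorticity $\omega_*\hat{\mathbf z}$, with $\Phi$ chosen to keep $\rho$ and $c$ constant. Then $B=-W/2$ and $E_j=(-W)^j$.

For a plane wave of frequency $\Omega$ in the rotating frame, the odd powers of $W$ drop out of (3.4), leaving

$$
\frac{\Omega^2}{c^2}=|\mathbf k|^2+k_\perp^2\sum_{p=1}^{\lfloor N/2\rfloor}\left(\frac{\omega_*}\Omega\right)^{2p}. \tag{7.4}
$$

In section VI we have $K_2\xi=-\omega_*^2\xi$, so the exact equation is of fourth order. Its dispersion relation, found in [6], is

$$
\frac{\Omega^2}{c^2}=|\mathbf k|^2+\frac{k_\perp^2\,\omega_*^2}{\Omega^2-\omega_*^2}.
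$$

Equation (7.4) is the expansion of this in powers of $\omega_*/\Omega$. For odd $N$ the frequency error is, to leading order,

$$
\frac{k_\perp^2}{2|\mathbf k|^2}\,\frac{\omega_*^{N+1}}{\Omega^N}.
$$

The phase error accumulated in a fixed time therefore contains the same power of $\Omega$ as (4.13).

The truncated equations also have slow roots, and these need not be physical. For $N=2$ and large $|\mathbf k|$ there is a pair with $\Omega^2\approx-\omega_*^2k_\perp^2/|\mathbf k|^2$, one of which grows. Inequality (4.3) includes the effect of such modes, and shows that a high-frequency source excites them only weakly.

## VIII. Discussion

The step on which everything rests is the division (3.2). It expands the vortical part of the velocity in inverse powers of the convective derivative, and leaves a remainder that is a bounded matrix times $\nabla\chi$. Because the remainder enters the energy estimate undifferentiated, the length scale of the vorticity never appears. The acoustic metric equation stops one term too early to benefit from this. Adding the single term in (3.7) gives an equation for which high frequency really is sufficient, and each further term gains another power of $\Gamma/\Omega$.

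Some limitations remain. We have treated barotropic flow without walls. The numerical constants are far from optimal, and the growth of (4.13) with $T$ confines its use to times of order $\Gamma^{-1}\ln(\Omega/\Gamma)$. The slow roots of (7.4) show that some such restriction is needed. The coefficients of the exact equation (6.2) may be singular where $n$ changes, and we do not claim that ten is the least possible order.
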